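\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\mathcal{L}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Lefschetz pencils adapted to a Lagrangian]{Lefschetz pencils adapted
to a Lagrangian submanifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D12. Secondary: 53D35.}
\keywords{Lefschetz pencil, Lagrangian submanifold, Lov\'asz local lemma}

\begin{document}

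\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
We give a short, self-contained proof of the theorem of Auroux, Mu\~noz and
Presas that a Morse function on a Lagrangian submanifold extends, up to
isotopy, to a Donaldson pencil. All the transversality estimates away from
the Lagrangian come from a single random perturbation and the Lov\'asz local
lemma. No quantitative Sard theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^{2n},\omega)$ be a closed integral symplectic manifold, and let $L$
be a hermitian line bundle on it with a connection of curvature $-i\omega$.
Donaldson \cite{Do96,Do99} constructed Lefschetz pencils on $M$ as quotients
of asymptotically holomorphic sections of $L^{\otimes k}$. We use the
conventions of \cite{AMP}, where a complex chart is called \emph{adapted} if
$\omega$ tames the complex structure that it defines.

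\begin{definition}\label{def:pencil}
A symplectic Lefschetz pencil is a surjective map $\phi:M-N\to\CP^1$, where
$N$ is a symplectic submanifold of codimension $4$, such that:
\begin{enumerate}
\item every point of $N$ is the center of an adapted chart in which
$N=\{z_1=z_2=0\}$ and $\phi=z_2/z_1$;
\item $\phi$ has finitely many critical points, and each is the center of an
adapted chart in which $\phi=z_1^2+\dots+z_n^2+\mathrm{const}$.
\end{enumerate}
\end{definition}

\emph{Donaldson pencils} are those defined by sections that satisfy the
estimates of \cite{Do99}, recalled in Definition \ref{def:donaldson}. Two
Morse functions are \emph{isotopic} if a path of Morse functions joins them.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Auroux--Mu\~noz--Presas \cite[Theorem 1.3]{AMP}}]
\label{thm:main}
Let $\SL\subset M$ be a closed Lagrangian submanifold and let
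$f:\SL\to[0,1]$ be a Morse function. For all large $k$ such that
$L^{\otimes k}|_\SL$ is topologically trivial, there are Donaldson pencils
$\phi_k:M-N_k\to\CP^1$ with $N_k\cap\SL=\emptyset$, and smooth embeddings
$\gamma_k:[0,1]\to\CP^1$, such that $\phi_k(\SL)=\gamma_k([0,1])$ and
$\gamma_k^{-1}\circ\phi_k|_\SL$ is a Morse function isotopic to $f$.
\end{theorem}

Since $c_1(L)|_\SL$ is torsion, the condition on $k$ holds for all multiples
of a fixed integer; in \cite{AMP} that integer is absorbed into $\omega$. The
condition is necessary, because some fiber of $\phi_k$ misses $\SL$.

The main difficulty is to make the sections uniformly transverse on all of
$M$ without moving the image of $\SL$ off a curve. In \cite{AMP} this takes a
symmetric version of Donaldson's quantitative Sard theorem, proved by
polynomial approximation and real algebraic geometry. That result is then fed
into Donaldson's iterative globalization, once for the first section, once
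for the pair, and $n$ more times in each chart for the derivative of the
quotient, along submanifolds that vary with $k$.

We replace all of this by one step: we add a random symmetric combination of
peak sections. By a dimension count, $\e$-transversality fails on a given
unit ball with probability $O(\e^2)$. Up to an error less than $\e$, this
event involves only the coefficients within distance $O(\log(1/\e))$ of the
ball or of its mirror image. The Lov\'asz local lemma then shows that all
these events can be avoided at once, with $\e$ independent of $k$. The
construction near $\SL$ is also shortened, by an explicit formula for the
deformed Morse function and a comparison of two scales.

We keep the following ideas from \cite{AMP}: symmetry under a reflection in
$\SL$, a cone-like deformation of $f$, extension by Taylor expansions and peak
sections, and the final passage from a circle to a spiral. Peak sections and
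the analysis near critical points go back to Donaldson, and the trivialization
along $\SL$ to \cite{AGM}. The idea of treating transversality as a lower
bound on a jet, so that the bad set has large codimension, is due to Auroux
\cite{Au02}. His simplification still uses polynomial approximation, volume
bounds for algebraic hypersurfaces and the iterative globalization. Shiffman
and Zelditch \cite{SZ} asked whether Donaldson's estimates can be obtained by
the probabilistic method. The local lemma has been used for quantitative
general position in other settings, for instance in \cite{BDG,Po}, but we
know of no earlier use of it in Donaldson's theory. Related results are
Gayet's real pencils \cite{Ga}, Ruan's alternative construction in the
absence of a Lagrangian \cite{Ru}, and the analogues of Theorem
\ref{thm:main} for cotangent bundles \cite{Gi} and for Weinstein domains
\cite{BRW}.

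No result from these papers is assumed. We use only Weinstein's neighborhood
theorem, the real and holomorphic Morse lemmas, the Cauchy--Pompeiu formula
and the local lemma. We do not treat the parametric statement
\cite[Theorem 1.4]{AMP}.

Section \ref{sec:tools} sets up the tools, and Sections \ref{sec:morse} and
\ref{sec:near} construct the sections near $\SL$. In Section \ref{sec:global}
we state the global transversality result and deduce Theorem \ref{thm:main}.
That result is proved in Section \ref{sec:random}.

\section{Asymptotically holomorphic preliminaries}\label{sec:tools}

Identify a neighborhood $U$ of $\SL$ symplectically with a disc bundle in
$T^*\SL$. Let $\iota:U\to U$ be multiplication by $-1$ in the fibers, and let
$\theta$ be the Liouville form, with the sign for which $d\theta=\omega$.
Then $\iota^*\theta=-\theta$, and $\theta$ vanishes along $\SL$. Polar
decomposition of $\omega$, with respect to a metric that is $\iota$-invariant
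near $\SL$, gives a compatible almost complex structure $J$ on $M$ for which
$\iota$ is antiholomorphic, after shrinking $U$. Thus $\iota$ is an isometry
of $g=\omega(\cdot,J\cdot)$, and its fixed locus $\SL$ is totally geodesic.

Unless otherwise stated, norms, distances and balls refer to the metric
$g_k=kg$, and the index $k$ is omitted. The positive constants $c,C$, which
may change from line to line, and the constants in $O(\cdot)$ are
\emph{uniform}: they depend neither on $k$ nor on the point. The integer $k$
is taken large after all constants have been chosen. We write $\SL_r$ for the
open $r$-neighborhood of $\SL$. A \emph{pair} is a section $s=(s^1,s^2)$ of
$L^{\otimes k}\oplus L^{\otimes k}$.

\begin{definition}\label{def:donaldson}
A sequence of sections $s$ is asymptotically holomorphic if
$|\nabla^l s|=O(1)$ and $|\nabla^l\bbd s|=O(k^{-1/2})$ for every $l\ge0$. A
section $s$ is $\eta$-transverse if $\nabla s$ has a right inverse of norm
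less than $\eta^{-1}$ wherever $|s|<\eta$. A sequence of Lefschetz pencils is
a sequence of Donaldson pencils if it is given by the quotients $s^2/s^1$ of
asymptotically holomorphic pairs such that, for a uniform $\eta>0$,
\begin{enumerate}
\item $s^1$ is $\eta$-transverse;
\item $(s^1,s^2)$ is $\eta$-transverse;
\item $\bd(s^2/s^1)$ is $\eta$-transverse on $\{|s^1|\ge\eta\}$.
\end{enumerate}
\end{definition}

In \cite{Do99,AMP} a final small modification of the quotient is also
allowed. We will not need this freedom.

\subsection{The reflection}
In a unitary trivialization of $L^{\otimes k}|_U$ the connection is
$d-ik\theta+i\alpha_k$, where $\alpha_k$ is a closed real $1$-form. A change
of trivialization can add to $\alpha_k$ any closed form with periods in
$2\pi\Z$. So we may take $\alpha_k$ to be a combination, with coefficients in
$[0,1]$, of fixed forms representing a basis of $2\pi H^1(U;\Z)$. Multiply
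$i\alpha_k$ by a fixed cut-off function, subtract the result from the
connection, and shrink $U$. The connection changes by $O(k^{-1/2})$ in every
$C^l$ norm, which has no effect on Definition \ref{def:donaldson}. We use the
new connection from now on. It equals $d-ik\theta$ on $U$.

For sections and pairs over $U$, put
$$
 \s^*=\overline{\s\circ\iota},\qquad (s^1,s^2)^*=((s^2)^*,(s^1)^*).
$$
The operation $\s\mapsto\s^*$ is compatible with $\nabla$, $\bd$ and $\bbd$.
Fix $r_0>0$ much smaller than the injectivity radius of $g$, and so small that
$\SL_{4r_0\sqrt k}$ is a tubular neighborhood contained in $U$. On it $\iota$
is the geodesic reflection in $\SL$, so
\begin{equation}\label{eq:mirror}
 d(x,\iota x)=2\,d(x,\SL).
\end{equation}
A pair is \emph{symmetric} if $s^*=s$ on $\SL_{r_0\sqrt k}$. In that case
$s^1=\overline{s^2}$ on $\SL$.

\subsection{Peak sections}
For $p\in M$, a unitary identification $T_pM\cong\C^n$ gives normal
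coordinates $z$ on the ball $U_p=B(p,r_0\sqrt k)$. If $p\in\SL$, we send
$T_p\SL$ to $\R^n$; then $\iota(z)=\bar z$, and $\SL$ corresponds to $\R^n$.
For a polynomial $P(z)$, let $|P|$ be the euclidean norm of its coefficients.

\begin{lemma}\label{lem:peak}
There are sections $\s_p$ of $L^{\otimes k}$, compactly supported in $U_p$,
such that $|\s_p|\ge e^{-1/4}$ on $B(p,1)$ and, for every polynomial $P(z)$ of
degree at most $5$,
\begin{equation}\label{eq:peak}
 |\nabla^l(P\s_p)|+k^{1/2}|\nabla^l\bbd(P\s_p)|\le C_l\,|P|\,e^{-d(p,\cdot)}.
\end{equation}
If $p\in\SL$, then $\s_p^*=\s_p$, and $\s_p$ is real and non-negative on $\SL$.
\end{lemma}

\begin{proof}
Trivialize $L^{\otimes k}$ over $U_p$ by a unit section that is parallel along
the rays from $p$. With all their derivatives, $J$ and the curvature differ
from their constant models on $\C^n$ by $O(k^{-1/2}(1+|z|))$. Integrating the
curvature along rays, we see that the connection form differs from
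$\frac14\sum(z_j\,d\bar z_j-\bar z_j\,dz_j)$ by $O(k^{-1/2}(1+|z|)^2)$, again
with all derivatives. In the model, $P(z)e^{-|z|^2/4}$ is holomorphic. Let
$\s_p$ be $e^{-|z|^2/4}$ times a fixed cut-off function of $|z|/\sqrt k$, equal
to $1$ near $0$. The derivatives of the cut-off are $O(k^{-1/2})$, and the
Gaussian absorbs all polynomial factors, so \eqref{eq:peak} holds. If
$p\in\SL$, choose the unit section equal to $1$ at $p$. It is then invariant
under $*$, and equal to $1$ along $\SL$.
\end{proof}

If $\Gamma\subset M$ is $1$-separated, a comparison of volumes shows that a
ball of radius $R\ge1$ contains at most $CR^{2n}$ of its points. Hence, for
$x\in M$ and $R\ge0$,
\begin{equation}\label{eq:sum}
 \sum_{p\in\Gamma,\ d(p,x)\ge R}(1+d(p,x))^3\,e^{-d(p,x)}\le Ce^{-R/2}.
\end{equation}
In particular, $\sum_{p\in\Gamma}P_p\s_p$ is asymptotically holomorphic
whenever the $|P_p|$ are uniformly bounded.

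\subsection{Measuring transversality}
Let $\bd^2s$ be the symmetric complex bilinear part of $\nabla\nabla s$. A
\emph{member} of a pair $s$ is a section $t=\alpha s^1+\beta s^2$, where
$\alpha,\beta$ are constants with $|\alpha|^2+|\beta|^2=1$. We define three
functions on $M$:
\begin{gather*}
 \Delta_1=|s^1|+|\bd s^1|,\qquad \Delta_2=|s|+\min_t|\bd t|,\\
 \Delta_3=\min_{t,v}\big(|t|+|\bd t|+|\bd^2t(v,\cdot)|\big).
\end{gather*}
Here $t$ runs over the members of $s$, and $v$ over the unit tangent vectors
at the point. Put $\Delta(s)=\min\{\Delta_1,\Delta_2,\Delta_3\}$. This function
is Lipschitz with constant $C|s|_{C^3}$, and
$|\Delta(s)-\Delta(s')|\le C|s-s'|_{C^2}$ at each point. For a complex
function $F$ on $M$ and a real function $h$ on $\SL$, put
$$
 \mu(F)=|\bd F|+\min_{|v|=1}|\bd^2F(v,\cdot)|,\qquad
 \mu_\SL(h)=|dh|+\min_{|v|=1}|\nabla dh(v,\cdot)|.
$$
The function $h$ is Morse exactly when $\mu_\SL(h)>0$ everywhere. Therefore,
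if $|h'-h|_{C^2}\le\frac12\min\mu_\SL(h)$, the segment from $h$ to $h'$ consists
of Morse functions, and $\mu_\SL(h')\ge\frac12\min\mu_\SL(h)$.

\begin{lemma}\label{lem:delta}
Let $s$ be an asymptotically holomorphic pair and $F=s^2/s^1$.
\begin{enumerate}
\item We have $\Delta_3\le C\mu(F)$ wherever $s^1\ne0$, and
$\Delta_3\ge c\min\{1,\mu(F)\}$ on any set where $|s^1|$ has a uniform positive
lower bound.
\item If $\Delta(s)\ge\e$ on $M$ for a uniform $\e>0$, then $s$ satisfies the
three conditions of Definition \ref{def:donaldson}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a unit vector $v$ and write $D(t)=|t|+|\bd t|+|\bd^2t(v,\cdot)|$. A
member has the form $t=Gs^1$ with $G=\alpha+\beta F$, and
$$
 D(G)=|\alpha+\beta F|+|\beta|\big(|\bd F|+|\bd^2F(v,\cdot)|\big).
$$
The Leibniz rule gives $D(t)\le CD(G)$. Choosing the member that vanishes at
the given point, we get the first inequality. Where $|s^1|$ is bounded below,
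the Leibniz rule also gives $D(G)\le CD(t)$. There $F$ is bounded, so
$|\alpha+\beta F|+|\beta|\ge c$, and the second inequality follows.

(ii) We have $\nabla s=\bd s+O(k^{-1/2})$, and $\min_t|\bd t|$ is the least
singular value of the adjoint of $\bd s$. So the bounds on $\Delta_1$ and
$\Delta_2$ give the first two conditions for $\eta\le\e/3$. By (i),
$\mu(F)\ge\e/C$. Since $\nabla\bd F=\bd^2F+O(k^{-1/2})$ on $\{|s^1|\ge\eta\}$,
the third condition holds for $\eta\le\e/(3C)$.
\end{proof}

\section{Rescaling a Morse function}\label{sec:morse}

The function $\sqrt m\,f$ has bounded derivatives for the metric $g_m=mg$, but
its Hessian tends to zero as $m\to\infty$. We correct this by making $f$ nearly
conical at its critical points.

\begin{proposition}\label{prop:morse}
There are $\eta_0>0$ and, for all large real $m$, Morse functions $h_m$ on
$\SL$ isotopic to $f$, such that with respect to $g_m$
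$$
 |h_m|\le C\sqrt m,\qquad |\nabla^lh_m|\le C_l\quad(l\ge1),\qquad
 \mu_\SL(h_m)\ge\eta_0 .
$$
The constants do not depend on $m$.
\end{proposition}

\begin{proof}
After multiplying $f$ by a large positive constant, we can find disjoint
charts $\{|x|\le2\}$ around its critical points in which $f=f(0)+Q(x)$, with
$Q=\sum\pm x_j^2$. Fix a smooth concave function
$\vartheta:[0,\infty)\to[0,1]$ with $\vartheta(t)=t$ for $t\le\frac12$ and
$\vartheta(t)=1$ for $t\ge2$. In each chart put
$$
 w(x)=\vartheta(|x|^2+1/m)^{-1/2},\qquad f_m=f(0)+wQ,
$$
and put $f_m=f$ outside the charts. Let $h_m=\sqrt m\,f_m$.

By concavity $0\le t\vartheta'(t)\le\vartheta(t)$, so $|x|\,|dw|\le w$ in the
euclidean norm. Since $|dQ|=2|x|$ and $|Q|\le|x|^2$, this gives
\begin{equation}\label{eq:gradient}
 |d(wQ)|\ge|x|\,w .
\end{equation}
The same argument applies to any convex combination of $w$ and $1$. Hence the
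segment from $f$ to $f_m$ consists of Morse functions, all with the same
critical points and critical values.

Outside the balls $\{|x|<\frac12\}$, the $f_m$ are bounded in every $C^l$ norm
of $g$, and $|df_m|_g\ge c$ by \eqref{eq:gradient}. This gives the estimates
there. Inside such a ball, use the coordinates $X=\sqrt m\,x$. In them $g_m$ is
uniformly comparable to the euclidean metric, its Christoffel symbols and
their derivatives are $O(m^{-1/2})$, and
$$
 h_m=\sqrt m\,f(0)+\frac{Q(X)}{\sqrt{1+|X|^2}} .
$$
The last term does not depend on $m$, and its derivatives of each positive
order are bounded on $\R^n$. Its Hessian is invertible near $0$, and by
\eqref{eq:gradient} its gradient has norm at least $|X|/\sqrt{1+|X|^2}$. The
estimates follow.
\end{proof}

\section{Transversality along the Lagrangian}\label{sec:near}

We now approximate $e^{ih_m}$ by sections, taking $m=\lambda^2k$ with $\lambda$
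small. The nondegeneracy of $h_m$ is then of order $\lambda^2$, while the error
is of order $\lambda^3$.

\begin{proposition}\label{prop:near}
There are symmetric asymptotically holomorphic pairs $s$, and Morse functions
$h=O(\sqrt k)$ isotopic to $f$, such that along $\SL$
$$
 |s^1|\ge c,\qquad s^2/s^1=e^{2ih},\qquad \mu_\SL(h)\ge c,\qquad \Delta(s)\ge c.
$$
\end{proposition}

\begin{proof}
Let $0<\lambda<1$ and $m=\lambda^2k$. Until $\lambda$ is fixed, constants are
independent of it. Since $g_m=\lambda^2g_k$, Proposition \ref{prop:morse} shows
that $\mu_\SL(h_m)\ge\eta_0\lambda^2$ for the metric $g_k$. It also shows that
the derivatives of order $l$ of $E=e^{ih_m}$, in the normal coordinates
centered at any $p\in\SL$, are bounded by $C_l\lambda^l$ on $\SL\cap U_p$. Let
$E_p$ be the Taylor polynomial of degree $2$ of $E$ at $p$, regarded as a
polynomial in $z\in\C^n$. Then $|E_p|\le C$, and on $\SL\cap U_p$ the function
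$E_p-E$ and its first two derivatives are bounded by $C\lambda^3(1+|z|)^3$.

Take a maximal $1$-separated subset $\Gamma_0$ of $\SL$, and put
$$
 s^0=\sum_{p\in\Gamma_0}\s_p,\qquad s^2=\sum_{p\in\Gamma_0}E_p\s_p,\qquad
 s^1=(s^2)^* .
$$
These sections are asymptotically holomorphic, and $s=(s^1,s^2)$ is symmetric.
On $\SL$ we have $s^0\ge e^{-1/4}$ and $s^2-Es^0=\sum(E_p-E)\s_p$. By
\eqref{eq:peak} and \eqref{eq:sum}, it follows that on $\SL$
$$
 s^2=Es^0(1+w),\qquad |w|_{C^2}\le C\lambda^3 .
$$
For small $\lambda$, put $h=h_m+\operatorname{Im}\log(1+w)$. Then on $\SL$ we
have $|s^1|=|s^2|\ge c$ and $s^2/s^1=e^{2ih}$, and $|h-h_m|_{C^2}\le C\lambda^3$.
Fix $\lambda$ so that this last bound is at most $\frac12\eta_0\lambda^2$. Then
$h$ is isotopic to $f$, and $\mu_\SL(h)\ge c$.

It remains to bound $\Delta(s)$ on $\SL$. Clearly
$\Delta_1,\Delta_2\ge|s^1|\ge c$. On a tube $\SL_r$ of uniform radius we can
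write $F=s^2/s^1=e^{2iu}$, with $u|_\SL=h$. Up to $O(k^{-1/2})$, the form $du$
is complex linear and the symmetric form $\nabla du$ is complex bilinear.
Moreover $TM|_\SL=T\SL\otimes\C$, and $\SL$ is totally geodesic. So along $\SL$
the forms $\bd u$ and $\bd^2u$ are the complexifications of $dh$ and
$\nabla dh$, up to $O(k^{-1/2})$. Complexification preserves singular values,
hence $\mu(u)\ge c$ on $\SL$. From
$$
 \bd F=2iF\,\bd u,\qquad \bd^2F=2iF\,(\bd^2u+2i\,\bd u\otimes\bd u)
$$
and $|\bd u|\le C$ we get $\mu(u)\le C\mu(F)$ on $\SL$. Lemma
\ref{lem:delta}(i) now gives $\Delta_3\ge c$.
\end{proof}

\section{Global transversality and the pencil}\label{sec:global}

The following result is proved in Section \ref{sec:random}.

\begin{proposition}\label{prop:global}
Let $s$ be a symmetric asymptotically holomorphic pair with $\Delta(s)\ge c$ on
$\SL$. For every $\delta>0$ there are a uniform $\e>0$ and a symmetric
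asymptotically holomorphic pair $s'$ such that $|s'-s|_{C^2}\le\delta$ and
$\Delta(s')\ge\e$ on all of $M$.
\end{proposition}

To obtain the local models of a pencil, we need to locate the points that are
nearly critical. If $s(x)\ne0$, let $t_x$ be the member of $s$ that vanishes at
$x$; it is unique up to a phase. Put
$$
 Z=\{x\in M:\ s(x)\ne0,\ |\bd t_x(x)|\le k^{-1/4}\}.
$$

\begin{lemma}\label{lem:clusters}
Let $s$ be a symmetric asymptotically holomorphic pair with $\Delta(s)\ge\e$ on
$M$, where $\e>0$ is uniform. For every small enough uniform $r>0$ there is a
finite set $\Lambda\subset M$ such that:
\begin{enumerate}
\item every point of $Z$ is within $O(k^{-1/4})$ of $\Lambda$;
\item the balls $B(p,r)$, $p\in\Lambda$, are disjoint, and $|s^1|\ge c$ on them;
\item each of these balls is either centered on $\SL$ or disjoint from $\SL_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
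Let $x\in Z$ and $t_x=\alpha s^1+\beta s^2$. The bound on $\Delta_2$ gives
$|s(x)|\ge\e/2$. At $x$ we have $|\beta|=|s^1|/|s|$ and
$|\alpha|\,|\bd s^1|\le k^{-1/4}+C|\beta|$. So if $|s^1(x)|$ were very small,
$|\bd s^1(x)|$ would be too, contradicting $\Delta_1\ge\e$. Thus $|s^1|\ge c$ on
a neighborhood of $Z$ of uniform radius, and $F=s^2/s^1$ is asymptotically
holomorphic there.

Since $\bd t_x=\beta s^1\bd F$ at $x$, we have $dF=O(k^{-1/4})$ on $Z$. Lemma
\ref{lem:delta}(i) then gives $|\nabla dF(v,\cdot)|\ge c|v|$ on $Z$. For
$x,y\in Z$ at a small distance $d$, Taylor's formula for $dF$ yields
$cd-Cd^2\le O(k^{-1/4})$. Hence, for small $r$, two points of $Z$ at distance
less than $4r$ are $O(k^{-1/4})$ apart. By symmetry $\iota$ preserves $Z$ near
$\SL$. So by \eqref{eq:mirror}, every point of $Z\cap\SL_{2r}$ is within
$O(k^{-1/4})$ of $\SL$. To obtain $\Lambda$, take a maximal $4r$-separated subset
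of $Z$, and move each of its points in $\SL_{2r}$ to the nearest point of $\SL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We assume that $\SL$ is connected; see Remark \ref{rem:components} for the
general case. Apply Proposition \ref{prop:global} to the pair of Proposition
\ref{prop:near}, and call the result $s$ again. Symmetry keeps $F=s^2/s^1$ of
modulus $1$ on $\SL$, and $h$ changes by $O(\delta)$ in $C^2$. So for small
$\delta$ the conclusions of Proposition \ref{prop:near} still hold, and now
$\Delta(s)\ge\e$ on $M$. Take $r$ and $\Lambda$ as in Lemma \ref{lem:clusters},
with $r$ so small that on $\SL_r$ we have $|s^1|\ge c$ and $F=e^{2iu}$, with
$u|_\SL=h$. Symmetry gives $\overline{F\circ\iota}=1/F$, and therefore
$\overline{u\circ\iota}=u$. We modify $F$ twice, keeping $s^1$ fixed and setting
$s^2=Fs^1$.

\smallskip\noindent\emph{Step 1: holomorphicity near $\Lambda$.}
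For $p\in\Lambda$, let $w=u$ if $p\in\SL$, and $w=F$ otherwise. In the
coordinates $z$ at $p$, the functions $\bd w/\bd\bar z_j$ are $O(k^{-1/2})$ on
$B(p,r)$, with all their derivatives. Fix a polydisc $\Omega$ of uniform size,
centered at $0$ and contained in this ball. Let $\tilde w$ be the Cauchy
integral of $w$ over the distinguished boundary of $\Omega$. It is holomorphic
in $z$. The Cauchy--Pompeiu formula, applied to one variable at a time, shows
that $\tilde w-w=O(k^{-1/2})$ in every $C^l$ norm on $\frac12\Omega$. Replace $w$
by $w+\chi(\tilde w-w)$, where $\chi$ is a fixed real cut-off function supported
in $\frac12\Omega$ and equal to $1$ near $0$. If $p\in\SL$, then
$w(\bar z)=\overline{w(z)}$, and $\tilde w$ inherits this property. So the new
function $u$ is still real on $\SL$. Its restriction $\hat h$ is
$O(k^{-1/2})$-close to $h$ in $C^2$, and hence is a Morse function isotopic
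to $f$.

\smallskip\noindent\emph{Step 2: from the circle to a spiral.}
Let $\chi'$ be a fixed cut-off function of $d(\cdot,\SL)$, supported in $\SL_r$
and equal to $1$ on $\SL_{r/2}$. Multiply $F$ by $\exp(\chi'u/k)$. Since
$u=O(\sqrt k)$ and its derivatives are bounded, this factor is $1+O(k^{-1/2})$
in every $C^l$ norm. On $\SL_{r/2}$ we now have $F=e^{(2i+1/k)u}$. By Lemma
\ref{lem:clusters}(iii), $F$ is still holomorphic in $z$ on a ball of uniform
radius around each point of $\Lambda$. These balls cover $Z$.

The map $\tau\mapsto e^{(2i+1/k)\tau}$ embeds $\R$ in $\C$. Let $\gamma_k$ be its
composition with the increasing affine map from $[0,1]$ onto the interval
$\hat h(\SL)$. Then $F(\SL)=\gamma_k([0,1])$. The function
$\gamma_k^{-1}\circ F|_\SL$ is an increasing affine function of $\hat h$, so it is
a Morse function isotopic to $f$.

\smallskip\noindent\emph{Step 3: the local models.}
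The two modifications change $s$ by $O(k^{-1/2})$ in every $C^l$ norm, and only
where $|s^1|\ge c$. So the new pair is asymptotically holomorphic and has
$\Delta(s)\ge\e/2$. By Lemma \ref{lem:delta}(ii), it satisfies the estimates of
Definition \ref{def:donaldson}. Put $N_k=\{s=0\}$, which is disjoint from $\SL$,
and $\phi_k=[s^1:s^2]$. We check Definition \ref{def:pencil}, keeping the set $Z$
defined by the unmodified pair.

At a point $x\notin N_k\cup Z$, the differential of $\phi_k$ is a nonzero complex
multiple of $\nabla t_x(x)$, and
$|\bd t_x(x)|\ge k^{-1/4}-O(k^{-1/2})>|\bbd t_x(x)|$. Hence $\phi_k$ is a
submersion at $x$, and its fiber is symplectic there.

Near $Z$, the map $\phi_k=F$ is holomorphic for the complex structure of the
coordinates $z$. This structure is $O(k^{-1/2})$-close to $J$, so $\omega$ tames
it. By Lemma \ref{lem:delta}(i), $\mu(F)\ge c$, so the critical points are
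nondegenerate. They are therefore finite in number, and the holomorphic Morse
lemma gives the required adapted charts.

At a point of $N_k$, the map $\nabla s$ is $O(k^{-1/2})$-close to the complex
linear map $\bd s$, which has a uniformly bounded right inverse. Take $z_1,z_2$
to be $s^1,s^2$ in a local unitary trivialization. Add $n-2$ functions whose
differentials at the point are the components of the orthogonal projection onto
$\ker\bd s$, in a unitary basis. This gives a chart whose complex structure at
the point is $O(k^{-1/2})$-close to $J$, so it is adapted. In it
$N_k=\{z_1=z_2=0\}$ and $\phi_k=z_2/z_1$. In particular $N_k$ is symplectic.

Finally, if $N_k\ne\emptyset$, the last model shows that $\phi_k$ is surjective.
If $N_k=\emptyset$, then $\phi_k$ is an open map on a compact manifold, and again
it is surjective.
\end{proof}

\begin{remark}\label{rem:components}
Connectedness of $\SL$ was used only to know that $\hat h(\SL)$ is an interval.
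In general, first add a locally constant function to $f$, so that $f$ changes
sign on every component. This is an isotopy. The functions $f_m$ have the same
critical values as $f$, and $\hat h=\sqrt m\,f_m+O(1)$. So $\hat h$ also changes
sign on every component, and its range is an interval.
\end{remark}

\section{Globalization by a random symmetric perturbation}\label{sec:random}

We prove Proposition \ref{prop:global} using the following form of the
Lov\'asz local lemma.

\begin{theorem}[{\cite{EL}; \cite[Corollary 5.1.2]{AS}}]\label{thm:lll}
Consider finitely many events, each of probability at most $\varpi$. Suppose
that each event is mutually independent of all but at most $D$ of the others.
If $e\varpi(D+1)\le1$, then with positive probability none of the events occurs.
\end{theorem}

\subsection{Symmetric perturbations}
Let $\Gamma$ be a maximal $1$-separated subset of $M$, so that the balls
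$B(p,1)$, $p\in\Gamma$, cover $M$. Let $V$ be the space of $\C^2$-valued
polynomials in $z$ of degree at most $5$. For $p\in\Gamma$ and $P\in V$, put
$$
 \begin{array}{lll}
 S_p(P)=P\s_p+(P\s_p)^*, & \bar p=\iota(p), &
   \text{if } d(p,\SL)\le2r_0\sqrt k,\\[2pt]
 S_p(P)=P\s_p, & \bar p=p, & \text{otherwise.}
 \end{array}
$$
In both cases $S_p(P)$ is a symmetric pair. It satisfies \eqref{eq:peak} with
$d(p,\cdot)$ replaced by $d_p=\min\{d(p,\cdot),d(\bar p,\cdot)\}$. The reflected
points are again $1$-separated, so \eqref{eq:sum} and the counting bound before
it also hold for $d_p$.

Write $j^2s=(s,\bd s,\bd^2s)$, and let $\SJ_x$ be the vector space of all
possible values of such a triple at $x$. Away from $\SL$, symmetry puts no
constraint on this jet:

\begin{lemma}\label{lem:jets}
Let $\rho>0$, $p\in\Gamma$ and $x\in B(p,1)-\SL_\rho$. The real linear map
$V\to\SJ_x$, $P\mapsto j^2S_p(P)(x)$, has a right inverse whose norm is bounded
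by a uniform constant depending on $\rho$.
\end{lemma}

\begin{proof}
Let $z'$ be the coordinate of $x$ in $U_p$. Suppose that $S_p$ has a reflected
term and that $\iota x$ lies in $U_p$, with coordinate $z''$. By
\eqref{eq:mirror}, $|z'-z''|\ge c\rho$. So there is a complex affine function
$b$ with $b(z')=1$, $b(z'')=0$ and $|db|\le C/\rho$. In all other cases put
$b=1$.

Take $P=b^3Q$, where $Q$ is $\C^2$-valued of degree at most $2$. The reflected
term, if there is one, has vanishing $2$-jet at $x$. Hence
$j^2S_p(P)(x)=j^2(Qb^3\s_p)(x)$. Expand $Q$ in powers of $z-z'$. The map
$Q\mapsto j^2(Qb^3\s_p)(x)$ is then block triangular with bounded entries. Up to
$O(k^{-1/2})$, its diagonal blocks are multiplication by $\s_p(x)$, $\s_p(x)$
and $2\s_p(x)$. Since $|\s_p(x)|\ge e^{-1/4}$, it has a bounded inverse.
\end{proof}

\subsection{The estimate on one ball}

\begin{lemma}\label{lem:prob}
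Fix $\rho,a,C_0>0$. Let $p\in\Gamma$, let $s$ be a pair with $|s|_{C^3}\le C_0$,
and let $P$ be uniformly distributed in the ball $\{|P|\le a\}$ of $V$. For
$0<\e<1$, the probability that $\Delta(s+S_p(P))<2\e$ at some point of
$B(p,1)-\SL_\rho$ is at most $C\e^2$. The constant $C$ is uniform and depends on
$s$ only through $C_0$.
\end{lemma}

\begin{proof}
Trivialize $TM$ and $L^{\otimes k}$ over $B(p,1)$ by unitary frames with bounded
derivatives. Each of $\Delta_1,\Delta_2,\Delta_3$ is the minimum, over $\xi$ in a
compact manifold $K$, of the norm of the image of the jet under a linear
surjection $\Phi_\xi:\SJ_x\to\C^\nu$. The data are as follows.
$$
\begin{array}{c|c|c|c}
 & \Phi_\xi & K & \nu\\ \hline
 \Delta_1 & (s^1,\bd s^1) & \text{a point} & n+1\\
 \Delta_2 & (s,\bd t) & \CP^1 & n+2\\
 \Delta_3 & (t,\bd t,\bd^2t(v,\cdot)) & \CP^1\times\CP^{n-1} & 2n+1
\end{array}
$$
Here $\xi$ records $(\alpha,\beta)$ and $v$ up to phases, which do not affect the
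norm. By compactness, the maps $\Phi_\xi$ have uniformly bounded right inverses.
In each case $B(p,1)\times K$ has real dimension $2\nu-2$.

Treat the three cases separately. Choose a maximal $\e$-separated subset $Y$ of
$(B(p,1)-\SL_\rho)\times K$. It has at most $C\e^{2-2\nu}$ points. The function
$$
 (x,\xi)\longmapsto\big|\Phi_\xi\big(j^2(s+S_p(P))(x)\big)\big|
$$
is uniformly Lipschitz. So if it is less than $2\e$ somewhere on
$(B(p,1)-\SL_\rho)\times K$, it is less than $C\e$ at a point of $Y$. For a fixed
point of $Y$, it is the norm of a real affine function of $P$ with values in
$\C^\nu$. By Lemma \ref{lem:jets}, the linear part of this function has a bounded
right inverse. Hence its norm is less than $C\e$ with probability
$O(\e^{2\nu})$. Summing over $Y$ gives $O(\e^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
Since $\Delta(s)$ is uniformly Lipschitz, there are uniform $\rho,c_0>0$ with
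$\Delta(s)\ge2c_0$ on $\SL_\rho$. Let the polynomials $P_q$, $q\in\Gamma$, be
independent and uniformly distributed in $\{|P|\le a\}$, and put
$$
 s'=s+\sum_{q\in\Gamma}S_q(P_q).
$$
By \eqref{eq:peak} and \eqref{eq:sum}, every outcome is a symmetric asymptotically
holomorphic pair, with constants independent of the outcome, and
$|s'-s|_{C^2}\le Ca$. The same holds for every partial sum. Fix $a$ so small
that always $|s'-s|_{C^2}\le\delta$ and $\Delta(s')\ge c_0$ on $\SL_\rho$.

Let $0<\e<\min\{1,c_0\}$ and $R=\e^{-1/(4n)}$. From now on constants do not
depend on $\e$. For $p\in\Gamma$, put
$$
 I_p=\{q\in\Gamma:\ d_q(p)\le R\},\qquad s'_p=s+\sum_{q\in I_p}S_q(P_q).
$$
By \eqref{eq:peak} and \eqref{eq:sum},
\begin{equation}\label{eq:tail}
 |\Delta(s')-\Delta(s'_p)|\le Ce^{-R/2}\quad\text{on } B(p,1).
\end{equation}
Let $A_p$ be the event that $\Delta(s'_p)<2\e$ at some point of
$B(p,1)-\SL_\rho$. Conditioning on all the $P_q$ with $q\ne p$ and applying Lemma
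\ref{lem:prob}, we find that $A_p$ has probability at most $\varpi=C\e^2$.

The event $A_p$ depends only on the $P_q$ with $q\in I_p$. Each set $I_p$ has at
most $CR^{2n}$ elements, and each $q$ belongs to at most $CR^{2n}$ of these sets.
So $A_p$ is mutually independent of all but at most $D=CR^{4n}=C/\e$ of the other
events. Thus $e\varpi(D+1)\le C\e$.

Fix $\e$ so small that this bound is at most $1$ and that the right side of
\eqref{eq:tail} is at most $\e$. Neither requirement involves $k$. By Theorem
\ref{thm:lll}, there is an outcome for which no $A_p$ occurs. For that outcome,
\eqref{eq:tail} gives $\Delta(s')\ge\e$ on $M-\SL_\rho$, while
$\Delta(s')\ge c_0>\e$ on $\SL_\rho$. This proves Proposition \ref{prop:global},
and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AS} {\sc N. Alon and J.\,H. Spencer}, {\sl The probabilistic method},
second edition, Wiley, New York, 2000.

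\bibitem{Au02} {\sc D. Auroux}, ``A remark about Donaldson's construction of
symplectic submanifolds'', {\sl J. Symplectic Geom.~\bf 1} (2002) 647--658
(math/0204286).

\bibitem{AGM} {\sc D. Auroux, D. Gayet and J.-P. Mohsen}, ``Symplectic
hypersurfaces in the complement of an isotropic submanifold'',
{\sl Math.\ Ann.~\bf 321} (2001) 739--754.

\bibitem{AMP} {\sc D. Auroux, V. Mu\~noz and F. Presas}, ``Lagrangian
submanifolds and Lefschetz pencils'', {\sl J. Symplectic Geom.~\bf 3} (2005)
171--219 (math/0407126).

\bibitem{BDG} {\sc J.-D. Boissonnat, R. Dyer and A. Ghosh}, ``A probabilistic
approach to reducing algebraic complexity of Delaunay triangulations'',
{\sl Algorithms -- ESA 2015}, Springer, 2015.

\bibitem{BRW} {\sc J. Breen, A. Roy and L. Wang}, ``Regular Lagrangians in
Lefschetz fibrations'', arXiv:2510.12170.

\bibitem{Do96} {\sc S.\,K. Donaldson}, ``Symplectic submanifolds and
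almost-complex geometry'', {\sl J.~Diff.\ Geom.~\bf 44} (1996) 666--705.

\bibitem{Do99} {\sc S.\,K. Donaldson}, ``Lefschetz pencils on symplectic
manifolds'', {\sl J.~Diff.\ Geom.~\bf 53} (1999) 205--236.

\bibitem{EL} {\sc P. Erd\H{o}s and L. Lov\'asz}, ``Problems and results on
$3$-chromatic hypergraphs and some related questions'', {\sl Infinite and finite
sets}, Colloq.\ Math.\ Soc.\ J\'anos Bolyai {\bf 10}, North-Holland, 1975,
pp.\ 609--627.

\bibitem{Ga} {\sc D. Gayet}, ``Hypersurfaces symplectiques r\'eelles et pinceaux
de Lefschetz r\'eels'', math/0611746.

\bibitem{Gi} {\sc E. Giroux}, ``From Morse functions to Lefschetz fibrations on
cotangent bundles'', arXiv:2510.10669.

\bibitem{Po} {\sc E. Portnoy}, ``Sparse maps'', arXiv:2407.05137.

\bibitem{Ru} {\sc W.-D. Ruan}, ``Exponential sums, peak sections, and an
alternative version of Donaldson's theorems'', math/0602118.

\bibitem{SZ} {\sc B. Shiffman and S. Zelditch}, ``Asymptotics of almost
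holomorphic sections of ample line bundles on symplectic manifolds: an
addendum'', math/0212181.

\end{thebibliography}
\end{document}
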